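\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Bmid}{\mathrm{Bord}_2^{\mathrm{mid}}}
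\newcommand{\Rlin}{\mathsf{R}^{\mathrm{lin}}}
\newcommand{\Ass}{\mathrm{Ass}}\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Pic}{\mathrm{Pic}}\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\inn}{\mathrm{in}}\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sec}{Sec}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{The cobordism hypothesis for pre-Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrulefill
\begin{abstract}
We prove that pre-Calabi-Yau structures classify extended two-dimensional field theories on middle-index bordisms, that is, on surfaces built from handles of index one. For a dg algebra $A$ over a field of characteristic zero, the space of such theories whose value on a point is the category of $A$-modules is equivalent to the Maurer-Cartan space of the necklace Lie algebra of $A$. Kontsevich, Takeda and Vlassopoulos predicted that a pre-Calabi-Yau structure gives such a theory; we obtain this together with its converse. We then identify pre-Calabi-Yau morphisms and their homotopies with morphisms of field theories and their homotopies. Both results are deduced from a classification of middle-index theories with values in an arbitrary symmetric monoidal $(\infty,2)$-category.
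\end{abstract}

\textbf{Keywords:} {\small pre-Calabi-Yau algebras, cobordism hypothesis, dioperads, $L_\infty$-algebras}

\hrulefill
\tableofcontents

\section{Introduction}

A pre-Calabi-Yau structure on an algebra is a family of operations with several inputs and outputs, arranged around a disc, which solves the Maurer-Cartan equation of the necklace bracket. The notion is due to M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos \cite{KTV}; in finite dimension it was also found in \cite{TZ} and \cite{Sei}. Its morphisms were defined in \cite{KTV,LV}. M.~Boucrot \cite{Bou} described them as Maurer-Cartan elements of $L_\infty$-algebras and used this to define homotopies between them (see also \cite{HLV}).

A principal motivation for these structures is two-dimensional field theory. K.~Costello \cite{Cos1} proved that open topological conformal field theories are classified by Calabi-Yau $A_\infty$-categories, and J.~Lurie \cite[\S4.2]{Lur} recast this as a non-compact cobordism hypothesis. For a pre-Calabi-Yau algebra it is shown in \cite{KTV}, extending \cite{TZ}, that chains on the moduli spaces of surfaces with at least one input and one output act on the Hochschild complex. In \S1.3 of \cite{KTV} the authors predict, without proof, that a fully extended theory lies behind such an action. A pre-Calabi-Yau algebra should define a symmetric monoidal functor on the $(\infty,2)$-category $\Bmid$ of \emph{middle-index} bordisms, which are built from handles of index one only. W.-K.~Yeung \cite{Yeu} likewise expects a pre-Calabi-Yau analogue of Costello's model for open surfaces.

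We prove the prediction of \cite{KTV} and show that it is one half of a classification. As in \cite{Cos1,KTV}, theories of dimension $d$ are twisted by the $d$-th power of a determinant line.

\begin{maintheorem}\label{thm:1}
Let $A$ be a dg algebra over a field $\kk$ of characteristic zero and let $d\in\mathbb Z$. Let $\cT_d(A)$ be the space of middle-index field theories of dimension $d$, valued in presentable $\kk$-linear $\infty$-categories, with value $\LMod_A$ on the point. There is an equivalence
\[
\cT_d(A)\simeq \MC_\bullet(\g_d(A))
\]
with the space of $d$-pre-Calabi-Yau structures extending the dg algebra structure of $A$.
\end{maintheorem}

No smoothness or properness is assumed. The same method gives a geometric meaning to the morphisms and homotopies studied in \cite{Bou}.

\begin{maintheorem}\label{thm:2}
Let $f:A\to B$ be a surjective morphism of dg algebras. The space $\cT_d(f)$ of morphisms of middle-index theories along $f$ is equivalent, over $\cT_d(A)\times\cT_d(B)$, to the Maurer-Cartan space of the $L_\infty$-algebra of \cite{Bou}, twisted by $f$ and truncated to positive weight. In particular, pre-Calabi-Yau morphisms extending $f$, up to homotopies fixing $f$, are in bijection with homotopy classes of morphisms along $f$ between the associated theories.
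\end{maintheorem}

Surjectivity is harmless, as every morphism is quasi-isomorphic to a surjective one. Both theorems follow from a statement that needs no linearity.

\begin{maintheorem}\label{thm:3}
Let $\cC$ be a symmetric monoidal $(\infty,2)$-category and $Z:\Bord_1\to\cC$ a symmetric monoidal functor. Restriction to discs is an equivalence from the space of symmetric monoidal extensions of $Z$ to $\Bmid$ onto the space $\Sec(Q_Z)$ of coherent choices, compatible with gluing, of values on the discs with at least one outgoing interval. If $\cC$ is $\kk$-linear, the same holds in every dimension $d$.
\end{maintheorem}

The plan of the proof comes from \cite{Cos1} and \cite{Lur}: unfold the bordism category, remove the circles, and cut into discs. The second step rests on a theorem of S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang \cite{BSZ}. The third is a space-level, unital counterpart of the description of moduli spaces by acyclic ribbon quivers in \cite{KTV}; we prove it as a universal property (Theorem \ref{thm:free}). The algebraic input is the Koszul property established by K.~Poirier and T.~Tradler \cite{PT}. The passage from bimodule maps to Hochschild cochains, with all coherences, is made in Propositions \ref{prop:tot} and \ref{prop:forget}. Theorem \ref{thm:1} covers categories with a compact generator; for other dualizable categories we prove only Theorem \ref{thm:3}. We do not compare our chain-level operations with the explicit formulas of \cite{KTV}.

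The article is organized as follows. Section \ref{sec:not} fixes conventions. In Section \ref{sec:diop} we express pre-Calabi-Yau structures in terms of the dioperad of discs. Section \ref{sec:theories} defines and unfolds middle-index theories. Theorems \ref{thm:3}, \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:discs}, \ref{sec:pcy} and \ref{sec:morph} respectively.

\section{Notations and conventions}\label{sec:not}

Throughout, $\kk$ has characteristic zero, complexes are cohomologically graded with $V[n]^i=V^{n+i}$, and algebras are unital. Our $d$ is the dimension used in \cite{KTV}; the parameter called $d$ in \cite{Bou} is our $2-d$. We write $C_k$ for the cyclic group of order $k$ and $\Pic$ for the symmetric monoidal groupoid of graded lines.

We use $\infty$-categories as in \cite{HTT,HA}, enlarging the universe when needed, and $(\infty,2)$-categories are enriched in $\Cat$. We write $\Mod_\kk$ for the derived $\infty$-category of $\kk$, $\Omega^\infty=\Map(\kk,-)$, and $|\cK|$ for the classifying space of $\cK$. A functor $\phi$ is \textbf{cofinal} if restriction along it preserves colimits. This holds if and only if every $|x/\phi|$ is contractible \cite[4.1.3.1]{HTT}, and in particular for right adjoints.

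For a weight graded $L_\infty$-algebra $\g=\prod_{w\geq1}\g_w$, let $\MC_\bullet(\g)$ be the Kan complex of Maurer-Cartan elements of $\prod_w\g_w\otimes\Omega_\bullet$, where $\Omega_n$ denotes polynomial forms on the $n$-simplex \cite{Get}. Its edges are the homotopies $a(t)+b(t)dt$. By induction on the weight, a strict surjection induces a Kan fibration, and a strict morphism that is a quasi-isomorphism in each weight induces an equivalence.

Let $i:\mathsf O\to\mathsf O'$ be an inclusion of coloured operads with the same colours. On algebras in spaces, $i^*$ is conservative, preserves sifted colimits, and has the left adjoint
\begin{equation}\label{eq:kan}
(i_!M)(c)=\colim_{\Gamma}\ \prod_{v}M(v).
\end{equation}
Here $\Gamma$ runs over the operations of $\mathsf O'$ with output colour $c$, and $v$ over the inputs of $\Gamma$. A morphism $\Gamma\to\Gamma'$ expresses $\Gamma$ as the result of substituting operations of $\mathsf O$ into $\Gamma'$ \cite[\S\S3.1.3, 3.2.3]{HA}.

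\section{Dioperads and pre-Calabi-Yau algebras}\label{sec:diop}

\subsection{A reminder on properads}

Let $\mathsf P$ be the coloured operad whose colours are the pairs $(n,m)$ with $m\geq1$, and whose operations are the connected directed graphs with no directed cycle and with an output at every vertex. Let $\mathsf{Di}\subset\mathsf P$ be the suboperad of trees. In both, the vertex-free edge is a nullary operation. We call their algebras \textbf{properads} and \textbf{dioperads}.

An \emph{$\infty$-properad} in the sense of \cite{BS} is a symmetric monoidal $\infty$-category whose arrows form a free commutative monoid, on the \emph{connected} arrows, and whose composable pairs are free on the pairs with connected composite. Bordism categories are examples. In \cite{BS} these are identified with complete Segal presheaves on graphs, and their inclusion into symmetric monoidal $\infty$-categories is given a right adjoint. One-coloured Segal presheaves on graphs with outputs are $\mathsf P$-algebras \cite[\S7]{CH}. Together these results give the following.

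\begin{theorem}[\cite{BS,CH}]\label{thm:BS}
An object $x$ of a symmetric monoidal $\infty$-category $\cE$ has an endomorphism properad, with $\End(x)(n,m)=\Map(x^{\otimes n},x^{\otimes m})$. Let $\cP$ be an $\infty$-properad whose space of colours is a point $I$ and whose connected arrows all have an output. These arrows form a properad $P$, and the space of symmetric monoidal functors $\cP\to\cE$ with value $x$ at $I$ is naturally equivalent to $\Map(P,\End(x))$.
\end{theorem}

\subsection{The dioperad of discs}

A \textbf{disc} is a cyclically ordered finite set of legs, each an input or an output, with at least one output. Its \textbf{weight} is the number of outputs minus one. We write $\delta(\mathbf n)$, for $\mathbf n=(n_1,\dots,n_k)$, for the disc with $k$ outputs and $n_i$ inputs in the $i$-th sector between them.

Planar directed trees whose vertices are discs form an operad $\mathsf R$ coloured by discs. Following \cite{Yeu}, we call its algebras \textbf{ribbon dioperads}. Weights add under gluing, so the weight zero part $Q_0$ of a ribbon dioperad $Q$ is a non-symmetric operad. Let $D$ be the terminal ribbon dioperad in spaces; then $D_0$ is the unital associative operad $\Ass$. We also regard $D$ as the dioperad for which $D(n,m)$ is the set of cyclic orders on $n$ inputs and $m$ outputs. By taking fibres, dioperads in spaces over $D$ are the same as ribbon dioperads.

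\begin{definition}
A ribbon dioperad in spaces $Q$ is \textbf{pointed} if it is given a morphism $a:\Ass\to Q_0$. We then let $\Sec(Q)$ be the fibre over $a$ of $\Map(D,Q)\to\Map(\Ass,Q_0)$.
\end{definition}

\subsection{Pre-Calabi-Yau structures as sections}

Put $\ell(\delta)=\kk[-1]^{\otimes\inn}\otimes\kk[-2]^{\otimes\out}\otimes\kk[3]$, where $\inn$ and $\out$ are the sets of inputs and outputs of $\delta$. For a dg ribbon dioperad $E$, the product $\prod_\delta(E(\delta)\otimes\ell(\delta))^{\operatorname{Aut}\delta}$ over isomorphism classes of discs carries the \textbf{necklace bracket}, the commutator of the sum of all gluings along one leg. Given a morphism $\kk[\Ass]\to E$, the binary product is a Maurer-Cartan element. We write $\g(E)$ for the part of positive weight, with the differential twisted by this element.

For a dg algebra $A$, take $E_A(\delta)=\Hom(A^{\otimes\inn},A[d]^{\otimes\out})[-d]$. Then
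\[
\g_d(A):=\g(E_A)=\prod_{k\geq2}\Big(\prod_{\mathbf n\in\mathbb N^k}\Hom\big(A[1]^{\otimes n_1}\otimes\dots\otimes A[1]^{\otimes n_k},A[d-2]^{\otimes k}\big)\Big)^{C_k}[3-d].
\]
By definition \cite{KTV}, its Maurer-Cartan elements are the \textbf{$d$-pre-Calabi-Yau structures} extending the dg algebra structure of $A$.

Let $V_\infty$ be the quasi-free dg ribbon dioperad corepresenting Maurer-Cartan elements of the untwisted necklace algebra, supported on the discs with at least two inputs or at least two outputs. Let $V\subset\kk[D]$ be spanned by all discs except the one with a single leg. It governs non-unital algebras with a symmetric invariant copairing.

\begin{theorem}[\cite{PT}; see also \cite{LV,ET}]\label{thm:PT}
The morphism $V_\infty\to V$ sending the two generators of degree zero to the product and the copairing, and the others to zero, is a quasi-isomorphism.
\end{theorem}

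\begin{proposition}\label{prop:MC}
There is a natural equivalence $\Sec(\Omega^\infty E)\simeq\MC_\bullet(\g(E))$.
\end{proposition}
\begin{proof}
The operad $\mathsf R$ is $\Sigma$-free. Hence dg ribbon dioperads, with quasi-isomorphisms and surjections, form a model category presenting $\mathsf R$-algebras in $\Mod_\kk$ \cite{PS}. Freely adjoining generators to $E$ gives a sum, over planar trees in which generators alternate with elements of $E$, of tensor products of components of $E$. Such sums preserve quasi-isomorphisms, so the model category is left proper. By adjunction, $\Sec(\Omega^\infty E)$ is the derived mapping space from $\kk[D]$ to $E$ under $\kk[\Ass]$.

Let $P'$ be the pushout of $V_\infty$ along the map from the $A_\infty$-operad to the non-unital associative operad. By left properness and Theorem \ref{thm:PT}, $P'\to V$ is a quasi-isomorphism. Let $N\g(E)\subset\g(E)$ be the dg Lie subalgebra of normalized elements, which vanish when the unit is fed into any input. The functor $E\mapsto\MC(N\g(E))$ is corepresented under $\kk[\Ass]$ by the object $P$ obtained from $P'$ by adjoining a strict unit and setting to zero each generator of positive weight with the unit in an input. The description by trees gives $P=P'\oplus\kk\cdot1$. Thus $P\to\kk[D]$ is a quasi-isomorphism.

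In each weight, $\g(E)$ is the complex of $C_k$-invariants in the totalization of a $k$-fold cosimplicial complex, and $N\g(E)$ is its normalization. So the inclusion is a quasi-isomorphism, and $N\g$ preserves surjective quasi-isomorphisms. Maurer-Cartan elements lift along the latter by induction on the weight. Hence $\kk[\Ass]\to P$ is a cofibration, and the derived mapping space is $\MC(N\g(E\otimes\Omega_\bullet))$. Finally, $N\g(E)_w\otimes\Omega_\bullet\to N\g(E\otimes\Omega_\bullet)_w$ is a map between two simplicial resolutions of the same complex. A last induction on the weight identifies the mapping space with $\MC_\bullet(N\g(E))\simeq\MC_\bullet(\g(E))$.
\end{proof}

\section{Middle-index field theories}\label{sec:theories}

Let $\Bord_1$ and $\Bord_2$ be the oriented bordism $\infty$-category and $(\infty,2)$-category \cite{Lur,CS}. Symmetric monoidal functors on $\Bord_1$ correspond to dualizable objects \cite{Lur,Harp}.

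\begin{definition}
The symmetric monoidal $(\infty,2)$-category $\Bmid\subset\Bord_2$ has all objects and $1$-morphisms, and those $2$-morphisms $\Sigma:W\to W'$ in which every component of $\Sigma$ meets both $W$ and $W'$.
\end{definition}

These are exactly the surfaces obtained from $W\times[0,1]$ by attaching handles of index one.

\subsection{Unfolding}

The next lemma is a form of the unfolding principle of \cite[\S3.3]{Lur}.

\begin{lemma}\label{lem:unfold}
Let $f:\Bord_1\to\cB$ and $g:\Bord_1\to\cC$ be symmetric monoidal functors to $(\infty,2)$-categories, with $f$ essentially surjective. Symmetric monoidal functors $\cB\to\cC$ under $\Bord_1$ form the same space as monoidal transformations $\cB(\one,f-)\to\cC(\one,g-)$ of lax symmetric monoidal functors $\Bord_1\to\Cat$.
\end{lemma}
\begin{proof}
Let $\cP(\cB)$ be the presentable $\Cat$-module of enriched functors $\cB\to\Cat$. By \cite{RZ}, this construction is symmetric monoidal, and it identifies functors $\cB\to\cC$ with the linear left adjoints $\cP(\cB)\to\cP(\cC)$ that preserve corepresentables. The same then holds for symmetric monoidal functors. Under $\cP(\Bord_1)$ the condition on corepresentables is automatic, as $f$ is essentially surjective.

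The restriction $f^*:\cP(\cB)\to\cP(\Bord_1)$ is conservative, linear and preserves colimits. It satisfies the projection formula, because that formula holds for dualizable objects and the corepresentables of $\Bord_1$ are dualizable generators. By the Barr-Beck theorem, $\cP(\cB)$ is the category of modules over the commutative algebra $f^*\one=\cB(\one,f-)$. By \cite[4.8.5.21]{HA}, the space we want is that of algebra maps $f^*\one\to g^*\one$. Commutative algebras for Day convolution are lax symmetric monoidal functors.
\end{proof}

Let $\partial:\OC^+\to\Bord_1$ be the symmetric monoidal cocartesian fibration classified by $\Bmid(\emptyset,-)$. Its objects are the compact oriented $1$-manifolds. A morphism $W\to W'$ consists of a bordism $Y:\partial W\to\partial W'$ and a middle-index surface $\Sigma:W\cup Y\to W'$. In other words, it is an open-closed bordism with free boundary $Y$, every component of which meets both $W\cup Y$ and $W'$ (compare \cite[\S4.2]{Lur}). The diffeomorphism groups involved have contractible components \cite{Gra}. So $\OC^+$ is the $(2,1)$-category of these bordisms and isotopy classes of diffeomorphisms.

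We call the $\partial$-cocartesian morphisms \textbf{thin}. They are the cylinders $W'\times[0,1]$ with $W$ embedded in $W'\times\{0\}$. Every $W$ receives an essentially unique thin morphism from $\emptyset$. Let $\cO^+\subset\OC^+$ be the full subcategory of \textbf{open} objects, the disjoint unions of copies of the interval $I$. Let $\Disk\subset\cO^+$ be its subcategory of thin morphisms. The connected morphisms of $\Disk$ are the discs with one output.

\subsection{Theories of dimension $d$}

For $\Sigma:W\to W'$ in $\OC^+$, the homology $H_*(\Sigma,W';\kk)$ is concentrated in degree one. Let $\lambda(\Sigma)$ be its top exterior power, placed in cohomological degree equal to the dimension of this homology. The exact sequence of a triple makes $\lambda$ a symmetric monoidal functor $\OC^+\to B\Pic$, trivial on thin morphisms. By Lemma \ref{lem:unfold}, it is also a functor $\Bmid\to B^2\Pic$, trivial on $\Bord_1$.

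Suppose that $\cC$ is enriched in $\Pic$-modules, for instance $\kk$-linear. Applying the symmetric monoidal functor $(-)_{h\Pic}=-\otimes_{\Pic}*$ to its morphism categories gives $\cC^\natural\to B^2\Pic$, with fibre $\cC$. A $2$-morphism $u\to v$ of $\cC^\natural$ over a line $L$ is a $2$-morphism $L\otimes u\to v$ of $\cC$.

\begin{definition}
Let $Z:\Bord_1\to\cC$ be symmetric monoidal. A \textbf{middle-index field theory of dimension $d$} extending $Z$ is a symmetric monoidal lift $\Bmid\to\cC^\natural$ of $\lambda^{\otimes d}$ under $\Bord_1$. We write $\cT_d(Z)$ for the space of these.
\end{definition}

Such a theory assigns to $\Sigma$ a map $\lambda(\Sigma)^{\otimes d}\otimes Z(W)\to Z(W')$. For $d=0$ it is simply an extension of $Z$ to a symmetric monoidal functor $\Bmid\to\cC$. In that case no action of $\Pic$ is needed, and it can be ignored below.

Let $\cE_Z\to\Bord_1$ be classified by $\cC(\one,Z-)$. Let $\cF\to\OC^+$ be the pullback of $(\cE_Z)_{h\Pic}\to\Bord_1\times B\Pic$ along $(\partial,\lambda^{\otimes d})$. It is a symmetric monoidal cocartesian fibration with fibre $\cC(\one,Z(\partial W))$ over $W$. Call a section of $\cF$ over $\OC^+$, $\cO^+$ or $\Disk$ \textbf{admissible} if it is symmetric monoidal and sends thin morphisms to cocartesian ones. Lemma \ref{lem:unfold}, applied to the targets $\cC^\natural$ and $B^2\Pic$, gives the following.

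\begin{corollary}\label{cor:adm}
$\cT_d(Z)$ is the space of admissible sections of $\cF$ over $\OC^+$.
\end{corollary}

\section{From field theories to discs}\label{sec:discs}

\subsection{Removing the circles}

Let $\cO\subset\OC$ be defined like $\cO^+\subset\OC^+$, without requiring components to meet the outgoing boundary. Let $\Disk_{/W}$ be the category of thin morphisms $U'\to W$ with $U'$ open. By \cite[Theorem 1.6]{BSZ}, the left Kan extension to $\OC$ of a symmetric monoidal functor on $\cO$ is symmetric monoidal and is given on objects by factorization homology. For the Yoneda embedding of $\cO$, this says that
\begin{equation}\label{eq:BSZ}
\colim_{U'\in\Disk_{/W}}\cO(U,U')\longrightarrow\OC(U,W)
\end{equation}
is an equivalence for every $W$ and every open $U$.

\begin{proposition}\label{prop:circles}
Restriction from $\OC^+$ to $\cO^+$ is an equivalence on spaces of admissible sections. Over $\Disk$, the space of admissible sections is contractible.
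\end{proposition}
\begin{proof}
Consider a composite $U\to U'\to W$ whose second arrow is thin. A component of the first surface that misses $U'$ is the same as a component of the composite that misses $W$. So \eqref{eq:BSZ} restricts to an equivalence for $\cO^+$ and $\OC^+$. Its fibres are the classifying spaces of the comma categories of $\Disk_{/W}\to\cO^+_{/W}$. This functor is therefore cofinal.

Pass to the total categories over pointed finite sets, and consider the cocartesian fibration $p:\cF^\otimes\to\OC^{+\otimes}$. For a tuple $\mathbf W=(W_1,\dots,W_n)$, the functor
\[
\prod_i\Disk_{/W_i}\longrightarrow(\cO^{+\otimes})_{/\mathbf W}
\]
is a product of cofinal functors followed by a right adjoint, so it is cofinal. Its source has the initial object $\mathbf 0=(\emptyset,\dots,\emptyset)\to\mathbf W$. An admissible section $s$ over $\cO^+$ sends all morphisms of this source to $p$-cocartesian ones.

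A diagram of cocartesian morphisms on a weakly contractible category has its cocartesian cone as $p$-colimit \cite[4.3.1.12]{HTT}. By \cite[4.3.2.15]{HTT}, $s$ thus has an essentially unique $p$-left Kan extension. It is characterized among extensions by the property that every $s(\mathbf 0)\to s(\mathbf W)$ is $p$-cocartesian. By the cancellation property of cocartesian morphisms, this holds exactly when the extension is admissible.

For the second assertion, apply the same argument to the full subcategory of $\Disk^\otimes$ on the tuples $\mathbf 0$. A symmetric monoidal section over it is essentially unique.
\end{proof}

Let $a$ be the admissible section over $\Disk$, and put $\bI=a(I)=Z(I)$.

\begin{definition}\label{def:QZ}
Let $Q_Z$ be the pullback of $\End_{\cF}(\bI)\to\End_{\OC^+}(I)$ along the inclusion of the discs $D\to\End_{\OC^+}(I)$. It is a ribbon dioperad, pointed by $a$.
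\end{definition}

Thus $Q_Z(\delta)$ is the space of morphisms $\bI^{\otimes\inn}\to\bI^{\otimes\out}$ over $\delta$. Explicitly, it is $\Map(\lambda(\delta)^{\otimes d}\otimes Z(W_\delta),\bI^{\otimes\out})$, where $W_\delta$ is the union of the boundary arcs joining consecutive outputs.

\subsection{Cutting open surfaces into discs}

Let $O$ be the properad of connected morphisms of $\cO^+$, and let $i:\mathsf{Di}\to\mathsf P$ be the inclusion.

\begin{theorem}\label{thm:free}
The inclusion of discs induces an equivalence $i_!D\to O$.
\end{theorem}

A \textbf{ribbon graph} is a connected graph with labelled legs and a cyclic order at each vertex; all positive valences are allowed. A morphism $G\to G'$ expresses $G$ as the result of substituting a planar tree for each vertex of $G'$, where the vertex-free edge may be substituted for a bivalent vertex.

Equivalently, $G'$ is obtained by placing finitely many \textbf{cuts} on the edges of $G$, so that every leg is cut and the uncut edges form a forest. The cuts are the edges of $G'$, and the pieces between them are its vertices. A morphism $G'\to G''$ under $G$ is a map from the cuts of $G''$ to those of $G'$ that is order preserving on each edge of $G$ and preserves the outermost cut of each leg. An internal edge is a \textbf{hair} if it separates off a tree without legs.

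Fix $\Sigma\in O(n,m)$. Let $\cU_\Sigma$ be the category of ribbon graphs together with an isotopy class of identifications of their thickening with $\Sigma$. Let $\cK_\Sigma$ be the category of such graphs with directed edges, agreeing with $\Sigma$ on the legs, with no directed cycle and with an output at every vertex. Its morphisms respect directions. By \eqref{eq:kan}, and since $O(n,m)$ is a groupoid, $|\cK_\Sigma|$ is the fibre of $i_!D\to O$ over $\Sigma$.

\begin{lemma}\label{lem:undirected}
If $\Sigma$ is not a disc, $|\cU_\Sigma|$ is contractible.
\end{lemma}
\begin{proof}
A morphism to a hairless graph cuts no hair. So contracting all hairs is left adjoint to the inclusion of the hairless graphs. On these, erasing all bivalent vertices is right adjoint to the inclusion of the graphs with all valences at least three. Morphisms between the latter are collapses of forests. Their category is contractible by the classical ribbon graph theorem \cite{Har}; see \cite{Cos2} for surfaces with marked points on the boundary.
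\end{proof}

\begin{lemma}\label{lem:flows}
Let $G$ be a finite graph whose legs are divided into inputs and outputs, with an output in each component. For a set $S$ of half-edges, call a path an $S$-path if it always leaves a vertex through an element of $S$. Let $\cA(G)$ be the poset, under inclusion, of the sets $S$ containing no input leg and such that
\begin{itemize}
\item[(a)] from every vertex some $S$-path leaves $G$ through an output;
\item[(b)] no embedded cycle is an $S$-path.
\end{itemize}
Then $|\cA(G)|$ is contractible.
\end{lemma}
\begin{proof}
We use induction on the number of vertices; for the empty graph the poset is a point. Choose a vertex $v$ carrying an output $o$, and let $H_v$ be the set of its half-edges. If $S\in\cA(G)$, then $S\cup\{o\}$ and $(S\setminus H_v)\cup\{o\}$ belong to $\cA(G)$. Indeed, $o$ lies on no cycle, and a path that reaches $v$ can leave through $o$. The inclusions
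\[
S\subset S\cup\{o\}\supset(S\setminus H_v)\cup\{o\}
\]
deform $\cA(G)$ onto the subposet where $S\cap H_v=\{o\}$. This subposet is $\cA(G')$, where $G'$ is obtained by deleting $v$ with its legs and loops, and turning the other edges at $v$ into outputs. Every component of $G'$ has an output.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $\Sigma$ is a disc, the corolla is terminal in $\cK_\Sigma$. Otherwise, by Lemma \ref{lem:undirected}, it suffices to show that the forgetful functor $r:\cK_\Sigma\to\cU_\Sigma$ is cofinal.

Fix $G\in\cU_\Sigma$. An object $\Gamma$ of $G/r$ is a system of directed cuts on $G$. Since no bivalent vertex of $\Gamma$ is a sink, the cuts on an edge form two possibly empty blocks, each pointing towards the nearer end. On a leg, the outermost cut has the direction of that leg. In particular, on an input all cuts point inwards.

Morphisms respect the blocks, and a one-element ordered set is terminal. Hence merging each nonempty block into one cut is right adjoint to the inclusion of the objects whose blocks have at most one element. These objects form a poset, and we identify it with $\cA(G)$.

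To such an object assign the set $S$ of half-edges $h$ such that no cut on the edge of $h$ points towards the vertex of $h$. This set determines the cuts, and morphisms correspond to inclusions. An $S$-path is one that crosses every cut in its direction.

A directed cycle of $\Gamma$ contains an embedded one, which lifts through the contracted trees to an embedded $S$-cycle of $G$. Conversely, an embedded $S$-cycle is either uncut or gives a directed cycle of $\Gamma$. So (b) says exactly that the uncut edges form a forest and that $\Gamma$ has no directed cycle. In a finite graph without directed cycles, every vertex has an output if and only if every vertex has a directed path to an output leg. Given (b), this is condition (a). Lemma \ref{lem:flows} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We show that $\cT_d(Z)\simeq\Sec(Q_Z)$. By Corollary \ref{cor:adm} and Proposition \ref{prop:circles}, $\cT_d(Z)$ is the fibre over $a$ of the restriction map from symmetric monoidal sections over $\cO^+$ to those over $\Disk$. We may fix the value $\bI$ at $I$ on both sides. By Theorem \ref{thm:BS}, these sections are then the lifts to $\End_\cF(\bI)$ of $O\to\End(I)$ and of $\Ass\to\End(I)$ respectively. By Theorem \ref{thm:free}, lifts of the first morphism are the same as lifts of $D\to\End(I)$. So the restriction map is $\Map(D,Q_Z)\to\Map(\Ass,(Q_Z)_0)$.
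\end{proof}

\section{From discs to pre-Calabi-Yau structures}\label{sec:pcy}

For a category of modules, $Q_Z$ consists of derived bimodule maps, whereas $E_A$ consists of linear maps. These dioperads are not equivalent, but we show that they have the same sections.

\subsection{A comparison criterion}

Let $j:\Rlin\to\mathsf R$ be the suboperad of trees with at most one vertex of positive weight. An $\Rlin$-algebra $M$ is a non-symmetric operad $M_0$ together with an $M_0$-module $M^k$ for each $k\geq2$, formed by the components with $k$ outputs.

Modules over $\Ass$ are functors on $\Delta^k\rtimes C_k$. Indeed, contracting and inserting vertices of weight zero brings a tree with one vertex of positive weight to a unique terminal form, in which every edge at that vertex leads to exactly one other vertex. Up to rotation, such a form from $\delta(\mathbf n)$ to $\delta(\mathbf m)$ distributes the $m_i$ new inputs of each sector, in order, among the $n_i$ old inputs and the two adjacent outputs. These distributions are the morphisms $[n_i]\to[m_i]$ of $\Delta$.

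In particular, a pointed ribbon dioperad $Q$ has $k$-fold cosimplicial spaces $Q^k:\mathbf n\mapsto Q(\delta(\mathbf n))$. The cofaces multiply neighbouring legs, and the codegeneracies feed the unit into an input.

Call $M$ \textbf{constant} if $M_0=\Ass$ and feeding the unit into an input is always an equivalence. As every coface is a section of a codegeneracy, all morphisms of $\Delta^k$ then act by equivalences.

\begin{lemma}\label{lem:constant}
The monad $T=j^*j_!$ preserves constant algebras.
\end{lemma}
\begin{proof}
By \eqref{eq:kan}, $(TM)(\delta)$ is the colimit of $\prod_vM(v)$ over the category $\cL(\delta)$ of planar directed trees with boundary $\delta$. Its morphisms are systems of cuts in which each piece has at most one vertex of positive weight. In weight zero the corolla is terminal, so $(TM)_0=M_0$.

Let $\delta$ have positive weight, let $x$ be one of its inputs, and put $\delta'=\delta\setminus x$. Let $\cL^h\subset\cL(\delta')$ consist of the hairless trees. Let $\cL^\circ\subset\cL(\delta)$ consist of the trees in which no internal edge separates off a subtree with no leg other than possibly $x$. All such subtrees have weight zero, so contracting the excluded edges gives left adjoints to both inclusions. The inclusions are therefore cofinal.

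Deleting $x$ defines a functor $\phi:\cL^\circ\to\cL^h$. Grafting a unit at $x$ and contracting it gives maps $\prod_{v\in\Gamma}M(v)\to\prod_{v\in\phi\Gamma}M(v)$. They induce the map $(TM)(\delta)\to(TM)(\delta')$ that feeds in the unit, and they are equivalences since $M$ is constant. It remains to prove that $\phi$ is cofinal.

The functor $\phi$ is a discrete opfibration. Its fibre $c(\Gamma')$ is the set of vertices of $\Gamma'$ on the path joining the two legs adjacent to $x$. So $|\Gamma/\phi|$ is the colimit of $c$ over the category $\Gamma/\cL^h$.

Let $e_0,v_1,e_1,\dots,v_q,e_q$ be this path in $\Gamma$, and let $\Gamma_t$ be $\Gamma$ with an identity vertex inserted on $e_t$. The functor $c_t$ corepresented by $\Gamma_t$ on $\Gamma/\cL^h$ sends $\Gamma'$ to the set of segments into which the cuts divide $e_t$, omitting the outermost segment if $e_t$ is a leg. Gluing these segments at the vertices $v_t$ gives
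\[
c=c_0\sqcup_*c_1\sqcup_*\dots\sqcup_*c_q .
\]
These pushouts are taken along injections, so they are homotopy pushouts. The functors $c_t$ and $*$ are corepresentable, so they have contractible colimits. Hence so does $c$.
\end{proof}

\begin{proposition}\label{prop:tot}
Let $Q\to Q'$ be a morphism of pointed ribbon dioperads such that $\Tot Q^k\to\Tot Q'^k$ is an equivalence for every $k\geq2$. Then $\Sec(Q)\to\Sec(Q')$ is an equivalence.
\end{proposition}
\begin{proof}
The monadic resolution $D\simeq|j_!T^\bullet j^*D|$ gives
\[
\Sec(Q)\simeq\Tot\Map(T^\bullet j^*D,j^*Q)_a,
\]
where the subscript denotes the fibre over the pointing. By Lemma \ref{lem:constant}, each $M=T^nj^*D$ is constant. Since $\Delta^k$ is weakly contractible,
\[
\Map(M,j^*Q)_a\simeq\prod_{k\geq2}\Map_{\Delta^k}(M^k,Q^k)^{hC_k}\simeq\prod_{k\geq2}\Map\big(M(\delta(0,\dots,0)),\Tot Q^k\big)^{hC_k}.
\]
The same formula holds for $Q'$.
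\end{proof}

\subsection{Categories of modules}

Let $\cV$ be a presentably symmetric monoidal $\kk$-linear $\infty$-category, and let $\cC$ be the $(\infty,2)$-category of presentable $\cV$-modules. For an algebra $A$ in $\cV$, the object $\LMod_A$ is dualizable. Its dual is the category of right modules, the coevaluation is the diagonal bimodule, and the evaluation is $\otimes_A$ \cite[\S4.8.4]{HA}. Let $Z_A:\Bord_1\to\cC$ be the corresponding functor, and put $\cT_d(A)=\cT_d(Z_A)$.

Apply Definition \ref{def:QZ} to the algebra $A$ and to the pullback of $\cV_{h\Pic}\to B\Pic$ along $\lambda^{\otimes d}$, in place of $a$ and $\cF$. This gives a pointed ribbon dioperad
\[
\End_d(A)(\delta)=\Map_\cV(\lambda(\delta)^{\otimes d}\otimes A^{\otimes\inn},A^{\otimes\out}).
\]

\begin{proposition}\label{prop:forget}
There is an equivalence $\cT_d(A)\simeq\Sec(\End_d(A))$, natural for symmetric monoidal $\kk$-linear left adjoints $\cV\to\cV'$.
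\end{proposition}
\begin{proof}
Write $\cE=\cE_{Z_A}$. Its fibre $\cE_X$ over a $0$-manifold $X$ is the category of modules over a tensor product of copies of $A$ and $A^{\mathrm{op}}$ indexed by $X$. By Theorem \ref{thm:3}, it suffices to construct a morphism $Q_{Z_A}\to\End_d(A)$ satisfying the hypothesis of Proposition \ref{prop:tot}.

\emph{Step 1: a forgetful functor.} The lax squares in $\cC$ form a double $\infty$-category, naturally in $\cC$ and compatibly with products \cite[Ch.~10]{GR}. Its category of $1$-morphisms $M:\one\to\cA$ is the cocartesian fibration classified by $\cC(\one,-)$ \cite{HHLN}. Let $\mathcal H$ be its category of $1$-morphisms $u:\cA\to\one$. A morphism $u\to u'$ of $\mathcal H$ is a pair $(F,\,u\Rightarrow u'F)$. Pasting of squares is a symmetric monoidal functor $(u,M)\mapsto uM$ with values in $\cC(\one,\one)=\cV$.

The forgetful functor $\LMod_A\to\cV$ is dualizable in $\mathcal H$, with dual the forgetful functor of right modules. The coevaluation and evaluation lie over those of $\LMod_A$. Their $2$-cells are the unit $\one\to A$ and the projection $N\otimes M\to N\otimes_AM$, and the triangle identities are the unit axioms. So $Z_A$ lifts to $\mathcal H$, and pasting gives a symmetric monoidal functor $U:\cE\to\cV$.

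On each $\cE_X$ this is the forgetful functor. On a cocartesian morphism it is the map induced by units and projections. As $U$ is the identity on $\cE_\emptyset=\cV$, it commutes with the action of $\Pic$. It therefore induces a pointed morphism $Q_{Z_A}\to\End_d(A')$, where $A'$ is the algebra $U\bI$.

\emph{Step 2: the algebra $A'$ is $A$.} In $\Bord_1$ the algebra $\partial I$ acts on the point. Cocartesian lifts thus make every $M\in\LMod_A$ an $\bI$-module in $\cE$, naturally and $\cV$-linearly in $M$. Applying $U$ gives a $\cV$-linear functor $\LMod_A\to\LMod_{A'}$ over $\cV$. The action map of $A'$ on $M$ is the composite $A\otimes M\to A\otimes_AM\simeq M$, so this functor carries free modules to free modules. By the Barr-Beck theorem it is an equivalence. As it sends $A$ to $A'$, it comes from an equivalence of algebras $A\simeq A'$ \cite[4.8.5.11]{HA}.

\emph{Step 3: totalizations.} Fix $k\geq2$ and let $X$ be the boundary of $k$ intervals. Cocartesian lifts make every $M\in\cE_X$ a module in $\cE$ over $k$ left and $k$ right copies of $\bI$. It therefore has a $k$-fold Hochschild cosimplicial space $\mathbf n\mapsto\Map_\cE(\bI^{\otimes|\mathbf n|},M)$, where $|\mathbf n|=\sum n_i$. Let $C(M)$ be its fibre over the free boundaries of the discs $\delta(\mathbf n)$. Let $C'(M)$ be the Hochschild cosimplicial space $\mathbf n\mapsto\Map_\cV(A^{\otimes|\mathbf n|},UM)$.

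The functor $U$ induces $C(M)\to C'(M)$, naturally in $M$. For $M=\lambda(\delta(0,\dots,0))^{\otimes-d}\otimes\bI^{\otimes k}$, this is the map $Q_{Z_A}^k\to\End_d(A)^k$. We show that it is an equivalence on totalizations for every $M$.

The codegeneracies of $C(M)$ are precompositions with cocartesian morphisms. So $C(M)$ is constant with value $\Map_{\cE_X}(N,M)$, where $N=Z_A(W_\delta)$. This module is $A^{\otimes k}$, its $i$-th factor being a bimodule over the two copies of $A$ that bound the $i$-th sector. On the other hand, $C'(M)^{\mathbf n}$ is corepresented by the free module
\[
B_{\mathbf n}=\bigotimes_{i=1}^k\big(A\otimes A^{\otimes n_i}\otimes A\big).
\]
By the Yoneda lemma we obtain an augmented $k$-fold simplicial object $B_\bullet\to N$. By Step 1, its faces and augmentation are homotopic to those of the tensor product of $k$ bar resolutions.

It remains to see that this is a colimit diagram. We may pass to the diagonal simplicial object and apply $U$, which on $\cE_X$ is conservative and preserves colimits. Inserting the unit on the left of each factor contracts the associated augmented chain complex in the homotopy category of $\cV$. Hence, for every $K\in\cV$, the Bousfield-Kan spectral sequence of the cosimplicial spectrum of maps from $UB_\bullet$ to $K$ is concentrated on its edge at the second page. That edge is the group of maps from $UN$ to $K$. So $|B_\bullet|\simeq N$.

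Base change along $\cV\to\cV'$ is a symmetric monoidal $2$-functor preserving module categories and their forgetful functors. This gives the naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\cV=\Mod_\kk$. Over a field all complexes are cofibrant and fibrant. So $\cV$ is presented by the symmetric monoidal dg category of complexes, and endomorphism dioperads are computed by strict composition. For a disc $\delta$, the exact sequence
\[
0\to H_1(\delta,\out)\to H_0(\out)\to H_0(\delta)\to0
\]
gives $\lambda(\delta)\cong\kk[-1]^{\otimes\out}\otimes\kk[1]$. Under gluing, the factor of the glued output cancels the factor $\kk[1]$ of one of the two discs, which is the rule defining composition in $E_A$. Thus $\End_d(A)\simeq\Omega^\infty E_A$ as pointed ribbon dioperads. Propositions \ref{prop:forget} and \ref{prop:MC} now give $\cT_d(A)\simeq\MC_\bullet(\g_d(A))$.
\end{proof}

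For example, $N\g(E_\kk)$ with $d=0$ is one-dimensional in each degree $2k-3$, for $k\geq2$. So $\cT_0(\kk)$ is the discrete set $\kk$. The theory attached to $c\in\kk$ multiplies by $c$ once for each handle.

\section{Pre-Calabi-Yau morphisms as morphisms of field theories}\label{sec:morph}

A morphism of dg algebras $f:A\to B$ is an algebra in $\cV=\mathrm{Fun}(\Delta^1,\Mod_\kk)$, with the objectwise tensor product. It therefore has a space of theories $\cT_d(f)$. Evaluation at the two ends gives a map $\cT_d(f)\to\cT_d(A)\times\cT_d(B)$.

\begin{definition}
A \textbf{morphism along $f$} between theories in $\cT_d(A)$ and $\cT_d(B)$ is a point of the corresponding fibre of this map.
\end{definition}

It makes the maps $Z_A(W)\to Z_B(W)$ induced by $f$ commute coherently with all middle-index surfaces.

In \cite[\S5.2.1]{Bou} an $L_\infty$-structure is defined on $\g_B\oplus\mathfrak h[-1]\oplus\g_A$. Here $\g_A$ and $\g_B$ are the full necklace Lie algebras, and $\mathfrak h$ consists of the cyclic cochains with inputs in $A$ and outputs in $B$. Its Maurer-Cartan elements are two pre-Calabi-Yau structures together with a pre-Calabi-Yau morphism between them.

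Apart from the necklace brackets, the only nonzero brackets take values in $\mathfrak h$. They glue elements of $\mathfrak h$ to all outputs of one element of $\g_A$, or to all inputs of one element of $\g_B$. As the morphism equation requires, the latter includes the unary bracket on cochains of $B$ without inputs.

The two dg algebra structures and $f$ form a Maurer-Cartan element of weight zero. Let $\mathfrak L_d(f)$ be the positive weight part of the $L_\infty$-algebra twisted by it.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $E_{A,B}(\delta)=\Hom(A^{\otimes\inn},B[d]^{\otimes\out})[-d]$, and let $E_f=E_A\times_{E_{A,B}}E_B$ be the dg ribbon dioperad of pairs of operations commuting with $f$. Mapping spaces in $\cV$ are homotopy pullbacks, and $E_A\to E_{A,B}$ is surjective. Hence $\End_d(f)\simeq\Omega^\infty E_f$. Propositions \ref{prop:forget} and \ref{prop:MC} give
\[
\cT_d(f)\simeq\MC_\bullet(\g(E_f)),
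\]
compatibly with the projections to $A$ and $B$.

As a complex, $\mathfrak L_d(f)$ is the shifted cone of the map $\g_d(B)\oplus\g_d(A)\to\mathfrak h_{>0}$ that takes the difference of the two compositions with $f$. This map is surjective, since $C_k$-invariants are exact, and its kernel is $\g(E_f)$. The inclusion $\g(E_f)\to\mathfrak L_d(f)$ is thus a quasi-isomorphism in each weight.

It is also a strict $L_\infty$-morphism. Indeed, the only nonzero bracket with at least two arguments in $\g_A\oplus\g_B$ is the binary necklace bracket, and this remains true after twisting. So the inclusion induces an equivalence of Maurer-Cartan spaces, which proves the first assertion.

The projection $\mathfrak L_d(f)\to\g_d(B)\times\g_d(A)$ is a strict surjection and induces a Kan fibration. The vertices of a fibre are the pre-Calabi-Yau morphisms extending $f$ between two fixed structures. Its edges are the homotopies of \cite{Bou} with no variation in weight zero. Taking connected components of the fibres proves the second assertion.
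\end{proof}

We end with three formal consequences of the classification.

\begin{corollary}
Let $A$ and $B$ be dg algebras.
\begin{itemize}
\item[(i)] A $\kk$-linear equivalence $\LMod_A\simeq\LMod_B$ induces $\MC_\bullet(\g_d(A))\simeq\MC_\bullet(\g_d(B))$.
\item[(ii)] The tensor product of theories gives a map $\MC_\bullet(\g_d(A))\times\MC_\bullet(\g_e(B))\to\MC_\bullet(\g_{d+e}(A\otimes B))$.
\item[(iii)] A $d$-pre-Calabi-Yau structure on $A$ gives a coherent action on its Hochschild complex of the chains, with coefficients in $\lambda^{\otimes d}$, on the moduli spaces of surfaces with an incoming and an outgoing circle in every component. A pre-Calabi-Yau morphism extending a surjection $f:A\to B$ makes the induced map of Hochschild complexes coherently equivariant.
\end{itemize}
\end{corollary}
\begin{proof}
The space $\cT_d(A)$ depends only on the object $\LMod_A$, which gives (i). For (ii), tensor two theories objectwise and use $\LMod_A\otimes\LMod_B\simeq\LMod_{A\otimes B}$. For (iii), restrict the theories of Theorems \ref{thm:1} and \ref{thm:2} to the endomorphism category of $\emptyset$. The value on the circle is the evaluation of the diagonal bimodule, which is the Hochschild complex.
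\end{proof}

\end{document}
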